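\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\EZ}{E\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\damalgam}{\widetilde{\bigsqcup}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title{$\EZ$-boundaries, null families of half-spaces,\\ and dense amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kandybo and \'Swi\k{a}tkowski proved that every $\EZ$-boundary of a group
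with a non-elementary splitting over finite subgroups is the dense amalgam
of the limit sets of the factors. We give a short proof of this theorem.
Each edge of the Bass--Serre tree divides the boundary into two half-spaces.
One estimate, read off from the Z-set homotopy, shows that these are open and
closed, and that those facing away from a base vertex form a null family.
The conditions characterizing the dense amalgam follow quickly from these two
properties.
\end{abstract}

\section{Introduction}

A splitting of a group over finite subgroups is visible in the topology of
its boundaries. To describe the effect, \'Swi\k{a}tkowski \cite{Sw16}
introduced the \emph{dense amalgam} of finitely many metric compacta, a
compactum in which disjoint, shrinking copies of the given spaces are spread
densely (see Subsection \ref{sub:amalgam}). He showed, in the hyperbolic,
CAT(0), systolic and $\EZ$ settings, that the dense amalgam of boundaries of
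the factors occurs as a boundary of the whole group.

A group may have many non-homeomorphic boundaries, so one can ask whether all
of them are dense amalgams. Kandybo \cite{Ka22} proved this for CAT(0)
boundaries of free products of two infinite groups. The general answer is the
following theorem of Kandybo and \'Swi\k{a}tkowski \cite{KS26}, and our aim is
to give it a simpler proof. The terminology, which agrees with that of
\cite{KS26}, is explained in Section \ref{sec:prelim}.

\begin{thmA}
Let $\Gamma$ be the fundamental group of a non-elementary graph of groups
$(\mathcal G,Y)$, where $Y$ is finite, the edge groups are finite, and the
vertex groups $G_v$, $v\in V_Y$, are finitely generated. Then for every
$\EZ$-structure $(\ol E,Z)$ for $\Gamma$ we have
\[
Z\cong\damalgam_{v\in V_Y}\Lambda G_v ,
\]
where $\Lambda G_v\subseteq Z$ is the limit set of $G_v$.
\end{thmA}

We also recover the consequence drawn in \cite{KS26}. (The empty space is not
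counted as connected.)

\begin{thmB}
An $\EZ$-boundary of a finitely presented group $\Gamma$ is
\begin{enumerate}
\item connected exactly when $\Gamma$ has one end;
\item a two-point space exactly when $\Gamma$ has two ends;
\item a dense amalgam of connected spaces exactly when $\Gamma$ has
infinitely many ends.
\end{enumerate}
\end{thmB}

The proof of Theorem A in \cite{KS26} transfers separating sets from the
Cayley graph to $\ol E$ through a theory of coarse separation. It then attaches
a point of $Z$ to each ray of the Bass--Serre tree, classifies all points of $Z$
as branch points or vertex points, and shows that the branch points are dense.
The case of finite vertex groups is settled by identifying $Z$ with the
boundary of the tree. We replace all these steps by the observation that
\emph{the half-spaces facing away from a base vertex form a null family}
(Proposition \ref{prop:key}). No result of \cite{KS26} is assumed. The proof
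of Theorem A quotes only basic Bass--Serre theory, Brouwer's characterization of
the Cantor space, and the characterization of dense amalgams from \cite{Sw16},
which serves as their definition in \cite{KS26}.

Several ingredients have earlier sources. The family of subsets of $Z$ for
which we check the characterization is the one used in \cite{KS26}. Half-spaces
appear in \cite[Section 1]{Sw16} for the model of the dense amalgam, and
\cite[Subsection 4.2]{KS26} shows by other means that they are open and closed
in $Z$. The closest relative of our nullity statement is a convergence
criterion for sequences separated by translates of a compact set
\cite[Subsection 3.3]{KS26}. Associating an almost invariant subset of $\Gamma$
to an edge of a tree is classical \cite{SW79}. Pushing $Z$ slightly into the
interior, where translates of compact sets are small, is a standard device;
see for instance Moran's proof that such boundaries are finite-dimensional
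\cite{Mo16}.

Section \ref{sec:prelim} collects the definitions and ends with an outline of
the argument. Section \ref{sec:sep} contains the estimate for half-spaces, and
Section \ref{sec:points} applies it to points and open subsets of $Z$. The two
theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:final} we
comment on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs of groups}\label{sub:gog}

An oriented edge $e$ of a graph runs from $\alpha(e)$ to $\omega(e)$, and
$\bar e$ is its reverse. Let $(\mathcal G,Y)$ be a graph of groups over a finite
connected graph $Y$, with vertex groups $G_v$, edge groups $G_y=G_{\bar y}$ and
monomorphisms $i_y\colon G_y\to G_{\omega(y)}$. Its fundamental group $\Gamma$
acts without inversions on the \emph{Bass--Serre tree} $T$, with quotient $Y$
\cite[Chapter I, \S5]{Se80}. The stabilizers of edges are isomorphic to the
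edge groups. The vertices of $T$ over $v\in V_Y$ form one orbit, their
stabilizers are the conjugates of $G_v$, and their degree is
\begin{equation}\label{eq:degree}
\sum_{y:\ \omega(y)=v}[G_v:i_y(G_y)].
\end{equation}
We write $\Gamma_p$ for the stabilizer of a vertex $p$ of $T$.

Edges of $T$ are taken to be oriented. The \emph{half-tree} $T_e$ is the
component containing $\omega(e)$ of the complement in $T$ of the interior of
$e$. Every vertex of $T$ is within distance $|V_Y|$ of every orbit of vertices.
Hence \emph{an unbounded half-tree contains infinitely many vertices from each
orbit}.

If $y$ is not a loop and $i_y$ is onto, the \emph{elementary collapse} along $y$
contracts $y$ to a vertex with group $G_{\alpha(y)}$. It leaves $\Gamma$
unchanged, and its effect on $T$ is to contract all edges lying over $y$.

\begin{df}[Non-elementary graph of groups]
A graph of groups is \emph{simply elementary} if it is a single vertex, or a
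single loop with both monomorphisms onto, or a single non-loop edge with both
monomorphisms having images of index $2$. It is \emph{non-elementary} if no
sequence of elementary collapses (including the empty one) makes it simply
elementary.
\end{df}

This condition enters only through the next lemma, a variant of
\cite[Lemma 4.1.6]{Sw16}.

\begin{lm}\label{lm:three}
If $(\mathcal G,Y)$ is non-elementary, then $T$ contains three pairwise disjoint
unbounded half-trees.
\end{lm}

\begin{proof}
Under a contraction of edges, the preimage of an unbounded half-tree is an
unbounded half-tree. So we may assume that no collapse is possible. Then each
unoriented edge of $Y$ incident to $v$ contributes at least $2$ to the sum
\eqref{eq:degree}: a loop gives two terms, and a non-loop gives an index greater
than $1$. Since $Y$ is not a single vertex, all degrees in $T$ are at least $2$,
and so all half-trees are unbounded. If all degrees were equal to $2$, each
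vertex of $Y$ would be incident to just one edge, contributing exactly $2$, and
$(\mathcal G,Y)$ would be simply elementary. Thus three distinct edges start at
some vertex of $T$, and their half-trees are as required.
\end{proof}

\subsection{\texorpdfstring{$\EZ$}{EZ}-boundaries and limit sets}

An indexed family of subsets of a compact metric space is \emph{null} if, for
each $\varepsilon>0$, the diameter exceeds $\varepsilon$ for only finitely many
indices. This does not depend on the choice of a compatible metric. The next
definition is the version given in \cite{KS26} of a notion going back to
\cite{Be96,FL05}.

\begin{df}[$\EZ$-structure]\label{df:EZ}
A pair of spaces $(\ol E,Z)$, with $Z\subseteq\ol E$ and $E=\ol E\setminus Z$, is
an \emph{$\EZ$-structure} for a discrete group $\Gamma$, and $Z$ is an
\emph{$\EZ$-boundary} of $\Gamma$, if:
\begin{enumerate}
\item[(1)] $\ol E$ is compact, metrizable, connected and locally connected;
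\item[(2)] $Z$ is closed, and there is a homotopy $h_t\colon\ol E\to\ol E$,
$t\in[0,1]$, with $h_0=\mathrm{id}$ and $h_t(\ol E)\subseteq E$ for $t>0$;
\item[(3)] $\Gamma$ acts properly and cocompactly on $E$;
\item[(4)] the family $(gK)_{g\in\Gamma}$ is null in $\ol E$ for each compact
$K\subseteq E$;
\item[(5)] the action extends to an action by homeomorphisms on $\ol E$.
\end{enumerate}
\end{df}

We fix a compatible metric $d$ on $\ol E$, and take all closures and diameters
there. By (2), $E$ is dense in $\ol E$. Since $E$ is $\sigma$-compact and the
action is proper, $\Gamma$ is countable.

For $g_n\in\Gamma$ and $z\in Z$, write $g_n\to z$ if $g_nx\to z$ for some
$x\in E$. Such a sequence takes each value only finitely often. So by (4),
applied to two-point sets, we then have $g_nx\to z$ for every $x\in E$.

\begin{df}[Limit set]
The \emph{limit set} of $M\subseteq\Gamma$ is $\Lambda M=\ol{Mx}\cap Z$, where
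$x\in E$ is arbitrary. Equivalently, it consists of the points $z\in Z$ such
that $g_n\to z$ for some sequence $g_n\in M$.
\end{df}

Limit sets are closed, and $\Lambda(M\cup M')=\Lambda M\cup\Lambda M'$. By
properness and compactness, $\Lambda M$ is empty if and only if $M$ is finite.
By (5), $\Lambda(gMg^{-1})=g\Lambda M$.

\begin{fact}\label{fact:closure}
If $K\subseteq E$ is compact and non-empty and $M\subseteq\Gamma$, then
$\ol{MK}=MK\cup\Lambda M$. In particular, $MK$ is closed in $E$, and
$\Lambda\Gamma=Z$.
\end{fact}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $w=\lim g_nx_n$, with $g_n\in M$ and
$x_n\in K$. If some $g$ occurs infinitely often among the $g_n$, then $w\in gK$.
Otherwise $w\in Z$ by properness, and $g_n\to w$ by (4). For the last assertion,
take $K$ with $\Gamma K=E$.
\end{proof}

\subsection{Dense amalgams}\label{sub:amalgam}

Let $X_1,\dots,X_k$ be non-empty metric compacta. By
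\cite[Section 1 and Theorem 0.2]{Sw16}, there is exactly one metric compactum,
up to homeomorphism, carrying a countable family of subsets
$\W=\W_1\sqcup\dots\sqcup\W_k$ such that:
\begin{enumerate}
\item[(a1)] the members of $\W$ are pairwise disjoint, and those of $\W_i$ are
homeomorphic to $X_i$;
\item[(a2)] $\W$ is null;
\item[(a3)] each member of $\W$ has dense complement;
\item[(a4)] $\bigcup\W_i$ is dense for each $i$;
\item[(a5)] if two distinct points lie in no common member of $\W$, then some
clopen set contains the first but not the second and is \emph{$\W$-saturated},
that is, contains every member of $\W$ which it meets.
\end{enumerate}
This compactum is the \emph{dense amalgam} $\damalgam_i X_i$. It is disconnected
and has no isolated points. If some of the $X_i$ are empty, they are omitted by
convention, and if all are empty, the dense amalgam is defined to be the Cantor
space. The Cantor space is also the dense amalgam of a single point
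\cite[Proposition 0.1(5)]{Sw16}.

\subsection{An outline of the proof of Theorem A}

To a vertex $p$ of $T$ we attach the set $W_p=\Lambda\Gamma_p$, and to an edge
$e$ a \emph{half-space} $Z_e\subseteq Z$. We first show that
$Z=Z_e\sqcup Z_{\bar e}$, and that the half-spaces of the edges pointing away
from a base vertex form a null family. Next we identify $W_p$ with what is left
of $Z$ after removing the half-spaces of the edges starting at $p$. This gives
(a1), (a2) and (a5) for the non-empty sets $W_p$. Finally, translating the three
half-trees of Lemma \ref{lm:three} puts two of their half-spaces inside any
given non-empty open set. This gives (a3) and (a4), and also shows that $Z$ has
no isolated points.

\section{Separation by half-spaces}\label{sec:sep}

In this section and the next, $(\mathcal G,Y)$ has finite edge groups and
$(\ol E,Z)$ is an $\EZ$-structure for its fundamental group $\Gamma$. We fix a
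compact set $K\subseteq E$ with $\Gamma K=E$, and a base vertex $o$ of $T$. An
edge $e$ is called \emph{outward} if $o\notin T_e$.

\begin{df}[Half-spaces]
For an edge $e$ of $T$, put
\[
A_e=\{g\in\Gamma: go\in T_e\},\qquad E_e=A_eK,\qquad
F_e=E_e\cap E_{\bar e},\qquad Z_e=\Lambda A_e .
\]
We call $Z_e$ the \emph{half-space} of $e$.
\end{df}

We have $\Gamma=A_e\sqcup A_{\bar e}$. By Fact \ref{fact:closure}, the sets $E_e$
and $E_{\bar e}$ are closed in $E$ and cover it, and $\ol{E_e}=E_e\cup Z_e$.
Moreover $A_{ge}=gA_e$ for $g\in\Gamma$, so that $E_{ge}=gE_e$ and
$F_{ge}=gF_e$.

\begin{lm}\label{lm:finite}
\leavevmode
\begin{enumerate}
\item[(i)] For an edge $e$ and vertices $p,q$ of $T$, only finitely many
$g\in\Gamma$ satisfy $gp\in T_e$ and $gq\notin T_e$.
\item[(ii)] The half-space $Z_e$ does not depend on the base vertex.
\item[(iii)] The sets $F_e$ are compact, and they form a null family.
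\end{enumerate}
\end{lm}

\begin{proof}
(i) For such $g$, the edge $g^{-1}e$ is one of the finitely many edges of the
path from $q$ to $p$, and the stabilizer of $e$ is finite.

(ii) By (i), changing $o$ changes $A_e$ by a finite set.

(iii) The set $S=\{s\in\Gamma:K\cap sK\neq\emptyset\}$ is finite. Every point of
$F_e$ lies in $gK\cap gsK$ for some $g\in A_e$ and $s\in S$ with
$gs\notin A_e$. By (i), applied to $p=o$ and $q=so$, there are finitely many
such $g$. Thus the closed subset $F_e$ of $E$ is covered by finitely many
translates of $K$, so it is compact. Nullity follows from condition (4), because
$F_{ge}=gF_e$ and there are finitely many orbits of edges.
\end{proof}

We come to the main step of the argument.

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}
\item[(i)] For every edge $e$ we have $Z=Z_e\sqcup Z_{\bar e}$. In particular,
$Z_e$ is clopen in $Z$.
\item[(ii)] The sets $\ol{E_e}=E_e\cup Z_e$, with $e$ outward, form a null family.
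\end{enumerate}
\end{prop}

\begin{proof}
Given $\varepsilon>0$, use compactness to choose $t>0$ such that
$d(x,h_s(x))\leqslant\varepsilon$ for all $x\in\ol E$ and $s\in[0,t]$. We claim
that, for every edge $e$ and every $x\in\ol{E_e}$,
\begin{equation}\label{eq:star}
h_t(x)\in E_e\qquad\text{or}\qquad d(x,F_e)\leqslant\varepsilon .\tag{$*$}
\end{equation}
If $x\in E_e$, then the path $s\mapsto h_s(x)$, $s\in[0,t]$, runs in $E$, which
is the union of the closed subsets $E_e$ and $E_{\bar e}$. So it either stays in
$E_e$ or meets $F_e$, and \eqref{eq:star} holds. Since $h_t$ maps $\ol E$
continuously into $E$, each alternative in \eqref{eq:star} defines a closed
subset of $\ol E$. The claim therefore extends to $x\in\ol{E_e}$.

(i) We have $Z_e\cup Z_{\bar e}=\Lambda\Gamma=Z$. Suppose that
$z\in Z_e\cap Z_{\bar e}$. By \eqref{eq:star} for $e$ and for $\bar e$, either
$h_t(z)\in F_e$ or $d(z,F_e)\leqslant\varepsilon$, and the former implies the
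latter. As $\varepsilon$ is arbitrary and $F_e$ is compact, we get
$z\in F_e\subseteq E$, a contradiction.

(ii) The compact set $h_t(\ol E)\subseteq E$ meets $gK$ for only finitely many
$g$. Each such $g$ belongs to $A_e$ for only finitely many outward edges $e$,
namely those on the path from $o$ to $go$. Hence $E_e$ misses $h_t(\ol E)$ for
all but finitely many outward $e$. For these edges, \eqref{eq:star} gives
\[
\diam\ol{E_e}\leqslant\diam F_e+2\varepsilon .
\]
By Lemma \ref{lm:finite}(iii), the right-hand side is at most $3\varepsilon$ with
finitely many exceptions.
\end{proof}

\section{Points and open subsets of \texorpdfstring{$Z$}{Z}}\label{sec:points}

We draw three consequences from Proposition \ref{prop:key}. The first expresses
the set $W_p=\Lambda\Gamma_p$ in terms of half-spaces.

\begin{lm}\label{lm:vertex}
Let $p$ be a vertex of $T$.
\begin{enumerate}
\item[(i)] If $p\in T_e$, then $W_p\subseteq Z_e$.
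\item[(ii)] If $z\in Z$ lies in no $Z_e$ with $\alpha(e)=p$, then $z\in W_p$.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma \ref{lm:finite}(ii), we may take $o=p$. Then (i) holds because
$\Gamma_p\subseteq A_e$.

For (ii), choose $g_n\to z$. If infinitely many $g_n$ lie in $\Gamma_p$, we are
done. Otherwise we may assume that $g_n\in A_{e_n}$ for all $n$, where $e_n$ is
an edge starting at $p$. No edge $e$ occurs infinitely often among the $e_n$,
since this would give $z\in Z_e$. The edges $e_n$ are outward, so
$\diam E_{e_n}\to0$ by Proposition \ref{prop:key}(ii). The edges starting at $p$
fall into finitely many $\Gamma_p$-orbits, so after passing to a subsequence we
have $e_n=k_ne_1$ with $k_n\in\Gamma_p$. Fix $x\in K$. Both $g_nx$ and $k_ng_1x$
lie in $E_{e_n}$, whence $k_n(g_1x)\to z$. Thus $z\in\Lambda\Gamma_p$.
\end{proof}

\begin{lm}\label{lm:pairs}
If two distinct points $z,z'\in Z$ lie in no common set $W_p$, then some
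half-space contains $z$ but not $z'$.
\end{lm}

\begin{proof}
Suppose not. By Proposition \ref{prop:key}(i), the points $z$ and $z'$ then lie
in exactly the same half-spaces. Since $d(z,z')>0$, Proposition
\ref{prop:key}(ii) shows that only finitely many outward edges $e$ satisfy
$z\in Z_e$. If there are none, put $p=o$. Otherwise choose such an edge $e$ with
$\omega(e)$ as far from $o$ as possible, and put $p=\omega(e)$.

An edge $f$ starting at $p$ is either outward or equal to $\bar e$. In the first
case $z\notin Z_f$ by the choice of $p$, and in the second case $z\notin Z_f$
because $z\in Z_e$. The same then holds for $z'$. By Lemma \ref{lm:vertex}(ii),
both points lie in $W_p$, a contradiction.
\end{proof}

\begin{lm}\label{lm:open}
Suppose that $(\mathcal G,Y)$ is non-elementary. Then $Z\neq\emptyset$, and for
each non-empty open set $U\subseteq Z$ there are disjoint unbounded half-trees
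$T_e,T_f$ such that $Z_e$ and $Z_f$ are disjoint non-empty subsets of $U$.
\end{lm}

\begin{proof}
If $T_e$ is unbounded, it contains infinitely many vertices of the orbit
$\Gamma o$, so $A_e$ is infinite and $Z_e\neq\emptyset$. If $T_e$ and $T_f$ are
disjoint, then $A_f\subseteq A_{\bar e}$, so $Z_e$ and $Z_f$ are disjoint by
Proposition \ref{prop:key}(i).

Let $T_{e_1},T_{e_2},T_{e_3}$ be given by Lemma \ref{lm:three}. Their existence
shows that $Z\neq\emptyset$. Pick $z\in U$ and $g_n\to z$. For each $n$, at most
one of the three half-trees $g_nT_{e_i}$ contains $o$. After passing to a
subsequence and renumbering, we may assume that $g_ne_1$ and $g_ne_2$ are outward
for all $n$. Let $i\in\{1,2\}$ and $x_i\in E_{e_i}$. Edge stabilizers are finite,
so each edge occurs only finitely often among the $g_ne_i$, and hence
$\diam\ol{E_{g_ne_i}}\to0$ by Proposition \ref{prop:key}(ii). These sets contain
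the points $g_nx_i$, which converge to $z$. Therefore $Z_{g_ne_i}\subseteq U$ for
large $n$, and we take $e=g_ne_1$ and $f=g_ne_2$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem A]
The set $\Lambda G_v$ is non-empty exactly when $G_v$ is infinite.

If all vertex groups are finite, then all sets $W_p$ are empty, and Lemma
\ref{lm:pairs} shows that clopen sets separate the points of $Z$. By Lemma
\ref{lm:open}, $Z$ is non-empty and has no isolated points. Brouwer's theorem
says that a metric compactum with these properties is a Cantor space, which is
the assertion in this case.

Otherwise, for each $v\in V_Y$ with $G_v$ infinite, put
\[
\W_v=\{W_p: p\text{ is a vertex of $T$ over }v\},
\]
and let $\W$ be the union of these countable families. Thus $\W$ consists of all
the non-empty sets $W_p$. We check conditions (a1)--(a5).
\begin{enumerate}
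\item[(a1)] If $p$ lies over $v$, then $\Gamma_p=gG_vg^{-1}$ for some $g$, and so
$W_p=g\Lambda G_v\cong\Lambda G_v$. If $p\neq q$, choose $e$ with $p\in T_e$ and
$q\in T_{\bar e}$. By Lemma \ref{lm:vertex}(i), $W_p$ and $W_q$ lie in the
disjoint sets $Z_e$ and $Z_{\bar e}$.

\item[(a2)] Each vertex $p\neq o$ is the end $\omega(e)$ of an outward edge $e$,
and then $W_p\subseteq Z_e$. Distinct vertices give distinct edges, so
Proposition \ref{prop:key}(ii) applies.

\item[(a3)] Given a non-empty open set $U\subseteq Z$, take $e,f$ as in Lemma
\ref{lm:open}. Any vertex $p$ lies outside one of $T_e,T_f$, say outside $T_e$.
Then $W_p\subseteq Z_{\bar e}$ misses the non-empty subset $Z_e$ of $U$.

\item[(a4)] With $U$ and $e$ as in (a3), the unbounded half-tree $T_e$ contains a
vertex $p$ over any given $v$, and $W_p\subseteq Z_e\subseteq U$.

\item[(a5)] Every $W_p$ lies in $Z_e$ or in $Z_{\bar e}$, so each half-space is a
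$\W$-saturated clopen set. Lemma \ref{lm:pairs} provides the required one.
\end{enumerate}
Hence $Z$ is the dense amalgam of the sets $\Lambda G_v$.
\end{proof}

For Theorem B we need one more lemma, recorded as folklore in
\cite[Subsection 2.2]{KS26}.

\begin{lm}\label{lm:connected}
A finitely generated one-ended subgroup $H\leqslant\Gamma$ has connected limit
set.
\end{lm}

\begin{proof}
The set $\Lambda H$ is non-empty. If it is disconnected, it is covered by two
open sets $U_1,U_2\subseteq\ol E$ at positive distance, both of which meet it.
Fix $x\in E$. The sets $H_i=\{g\in H:gx\in U_i\}$ are disjoint and infinite. The
rest of $H$ has empty limit set, so it is finite. By condition (4), applied to
the sets $\{x,sx\}$ with $s$ a generator, only finitely many edges of the Cayley
graph of $H$ join $H_1$ to $H_2$. So $H$ has more than one end, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
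Let $Z$ be an $\EZ$-boundary of $\Gamma$. By Dunwoody's theorem \cite{Du85},
$\Gamma$ is the fundamental group of a finite graph of groups with finite edge
groups, whose vertex groups are finitely generated and have at most one end.
Collapses preserve these properties, so we may assume that this graph of groups
is either simply elementary or non-elementary.

If it is a single vertex, then either $\Gamma$ is finite and $Z$ is empty, or
$\Gamma$ is one-ended and $Z=\Lambda\Gamma$ is connected by Lemma
\ref{lm:connected}.

In the other two simply elementary cases, the vertex groups are finite and $T$
is a line, so $\Gamma$ has two ends. For edges $e$ pointing in a fixed direction,
the infinite sets $A_e$ differ from each other by finite sets. They thus define
one and the same non-empty half-space. Infinitely many of these edges are
outward, so this half-space is a single point by Proposition \ref{prop:key}(ii).
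By Proposition \ref{prop:key}(i), $Z$ has exactly two points.

In the non-elementary case, Lemma \ref{lm:three} gives three disjoint infinite
sets $A_{e_i}$. By Lemma \ref{lm:finite}(i), each is joined to its complement by
finitely many edges of the Cayley graph. So $\Gamma$ has at least three ends, and
hence infinitely many by the Freudenthal--Hopf theorem. By Theorem A and Lemma
\ref{lm:connected}, $Z$ is a dense amalgam of connected spaces (of a single
point, if all vertex groups are finite).

A dense amalgam is infinite and disconnected, so the four descriptions of $Z$
obtained above exclude one another. The three equivalences follow.
\end{proof}

\section{Final remarks}\label{sec:final}

The proof of Theorem A uses less than its statement provides.

\begin{rk}
We did not use finite generation of the vertex groups, nor connectedness or
local connectedness of $\ol E$. The only connected subsets of $\ol E$ that we
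needed are the tracks of the homotopy $h_t$.
\end{rk}

\begin{rk}
Condition (5) of Definition \ref{df:EZ} served only to show that the members of
$\W_v$ are homeomorphic to $\Lambda G_v$. Without it, Sections \ref{sec:sep} and
\ref{sec:points} remain valid, the sets $W_p$ are still pairwise disjoint, and
the non-empty ones still satisfy (a2)--(a5).
\end{rk}

Finiteness of the edge groups, on the other hand, is needed from Lemma
\ref{lm:finite} onwards. If an edge $e$ has infinite stabilizer, then the limit
set of this stabilizer lies in both $Z_e$ and $Z_{\bar e}$, provided that $A_e$
and $A_{\bar e}$ are non-empty. Our argument therefore does not address the
question of \cite[Section 6]{KS26} about splittings over infinite subgroups.

\end{document}
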